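# A short proof of Wilkin's theorem on the reverse Yang–Mills–Higgs flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilkin proved that a Higgs bundle on a compact Riemann surface is isomorphic to a point of the unstable set of a Yang–Mills–Higgs critical point exactly when it has a filtration whose quotients are the polystable summands of that critical point, in order of increasing slope. We give a short proof. One direction is an application of the implicit function theorem to series in exponentials. The other follows from the Chern–Weil formula and a linear ODE in each fibre. No parabolic theory is used, and the proof works over any compact Kähler manifold.

## 1. Introduction

Let $X$ be a compact connected Kähler manifold, normalised to have volume $2\pi$, and let $\Lambda$ be contraction with the Kähler form. In Wilkin's setting $X$ is a Riemann surface and $\Lambda$ is the Hodge star on 2-forms.

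Let $E\to X$ be a Hermitian vector bundle with complex gauge group $\mathcal G^{\mathbb C}$. A *pair* $y=(\bar\partial_A,\phi)$ consists of the $(0,1)$-part of a unitary connection and a form $\phi\in\Omega^{1,0}(\operatorname{End}E)$. It is a *Higgs pair* if $(\bar\partial_A+\phi)^2=0$. On a Riemann surface this means $\bar\partial_A\phi=0$. Put
$$K(y)=i\Lambda(F_A+[\phi,\phi^*]).$$
The Yang–Mills–Higgs functional is $\|K\|_{L^2}^2$, and its downward flow is
$$\partial_t\bar\partial_A=\bar\partial_AK,\qquad \partial_t\phi=[\phi,K].\tag{1}$$
A *flow line* is a solution of (1) consisting of Higgs pairs, and a *critical point* is a stationary one. A flow line *emanates from* $x$ if it is defined on a half-line $t\le T$ and converges to $x$ in $C^\infty$ as $t\to-\infty$. In other words, it is a solution of the reverse flow converging to $x$.

**Theorem 1.** *Let $y$ be a Higgs pair on $E$, and let $Q_1,\dots,Q_n$ be polystable Higgs bundles of strictly increasing slope.*

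*(i) Suppose $(E,y)$ has a filtration $0=E^{(0)}\subset\dots\subset E^{(n)}=E$ by Higgs subbundles with $E^{(j)}/E^{(j-1)}\cong Q_j$. Then there are $g\in\mathcal G^{\mathbb C}$ and a flow line $(y_t)_{t\le0}$ with $y_0=g\cdot y$ that emanates from a critical point isomorphic to $Q_1\oplus\dots\oplus Q_n$.*

*(ii) Conversely, if a flow line $(y_t)_{t\le 0}$ with $y_0=y$ emanates from a critical point isomorphic to $Q_1\oplus\dots\oplus Q_n$, then $(E,y)$ has such a filtration.*

### Previous results

For Riemann surfaces, Theorem 1 is the main theorem of Wilkin [W1, Theorem 1.1]. His is the only earlier proof I know. He proved a finite-dimensional analogue for quivers in [W2]. Naito, Kozono and Maeda [NKM] had constructed unstable manifolds for the Yang–Mills flow, without identifying the isomorphism classes in them. The asymptotics of the forward flow are subtler and involve iterated logarithms [HKKP, La].

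### What is new

The contribution is the proof. Each of the three main steps of [W1] is replaced by a direct argument.

| Step | In [W1] | Here |
|---|---|---|
| Constructing the flow line | A limit of forward flows, using long-time existence, the distance-decreasing formula, a slice theorem, the Łojasiewicz–Simon inequality, interior estimates, compactness and backward uniqueness (§3.1, Appendix A) | The implicit function theorem, and invertibility of $\gamma+\Delta$ for $\gamma>0$ (§5) |
| Exponential convergence | Slice coordinates, an argument of Kirwan, the Łojasiewicz–Simon inequality and interior estimates (§2.5) | The Chern–Weil formula for the spectral projections of $K$ (§4) |
| Recovering the filtration | A modified flow, a second limiting construction and a classification of the negative slice (§§2.2, 2.3, 3.2) | A linear ODE in each fibre (§3) |

The proof also gives Theorem 1 in every dimension, with no extra work.

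Several ideas are borrowed. Comparing the flow with its linearisation, the resulting equation (9), and proving exponential convergence first in the converse all come from [W1]. Passing from a gauge transformation $f$ to the metric $f^*f$ is Donaldson's device [D]. Series in exponentials go back to Poincaré and Lyapunov [Ly]. Lemma 3 is a version with parameters of Levinson's theorem [Le]. Lemma 4 is in the spirit of the Atiyah–Bott lower bound for the Yang–Mills functional [AB]. All the statements we need from this list are proved below.

Apart from textbook analysis and the standard identities recalled in §2, we quote one result.

**Hitchin–Simpson theorem** ([H]; [S, Theorem 1 and Proposition 3.3]). *A Higgs bundle $Q$ on $X$ is polystable if and only if it has a Hermitian metric for which $K=\operatorname{slope}(Q)\cdot\mathrm{id}$.*

As in [W1], this serves to translate between polystable bundles and critical points. It cannot be avoided, since its existence half is the case $n=1$ of Theorem 1(i). It is not used in Theorem 2, which contains all the analysis of the flow.

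## 2. Notation and reduction

Following Simpson [S, §3], put
$$D''_y=\bar\partial_A+\phi,\qquad D'_y=\partial_A+\phi^*,\qquad\text{so that}\qquad K=i\Lambda(D''D'+D'D'').$$
These operators act on $\operatorname{End}E$-valued forms as derivations, by graded commutator. We identify $y$ with $D''_y$. Pairs then form an affine space over $\Omega^1(\operatorname{End}E)$, the gauge action is $g\cdot y=gD''_yg^{-1}$, and (1) reads
$$\dot y=D''_yK(y).$$
Unmarked norms $\|\cdot\|$ and inner products are those of $L^2$, and $H^m$ is the Sobolev space $L^2_m$.

### Three standard identities

*Change of gauge.* We have $D'_{g\cdot y}=(g^*)^{-1}D'_y\,g^*$. Hence, with $h=g^*g$,
$$g^{-1}K(g\cdot y)\,g=K(y)+i\Lambda D''_y(h^{-1}D'_yh).\tag{2}$$

*Kähler identities.* For any pair $y$, on sections of $\operatorname{End}E$,
$$\Delta_y:=i\Lambda(D''D'-D'D'')=(D')^*D'+(D'')^*D''.$$
Thus $\Delta_y$ is a nonnegative self-adjoint elliptic operator whose second-order part does not depend on $y$. If $u$ is Hermitian, then $(\bar\partial_Au)^*=\partial_Au$ and $[\phi,u]^*=-[\phi^*,u]$, and
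$$|D'u|=|D''u|,\qquad \Delta_yu=i\Lambda D''D'u+(i\Lambda D''D'u)^*.\tag{3}$$
In particular $\Delta_y$ preserves Hermitian sections.

Along the flow, $\partial_tD''=D''K$ and $\partial_tD'=-D'K$. So $\dot K=-\Delta_yK$, and
$$\tfrac{d}{dt}\|K\|^2=-4\|D''K\|^2=-4\|\dot y\|^2.\tag{4}$$

*Chern–Weil formula.* For a Higgs pair, $D=D'+D''$ is a connection with $i\Lambda D^2=K$. Let $P$ be the orthogonal projection onto any smooth subbundle $V$, not necessarily holomorphic. The connection $PD$ on $V$ has curvature $P(D^2+DP\wedge DP)P$. Applying $\int_X\operatorname{tr}i\Lambda$ to this curvature gives $2\pi\deg V$. By (3),
$$\Big|\int_X\operatorname{tr}(PK)-2\pi\deg V\Big|\le C\|D''P\|^2,\tag{5}$$
where $C$ does not depend on $y$ or $P$.

### The linearised flow

Fix a critical point $x$. Let $\nabla$ be its unitary connection, coupled to the Levi-Civita connection on tensors, and put $B=K(x)$.

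Since $B$ is Hermitian and $D''_xB=0$, it is $\nabla$-parallel and commutes with the Higgs field. Its eigenvalues $\lambda_1<\dots<\lambda_n$ are therefore constant, and its eigenbundles give an orthogonal splitting $E=E_1\oplus\dots\oplus E_n$ into Higgs subbundles for $x$. By (5), $\lambda_j=\operatorname{slope}E_j$.

The *linearised flow* is $\dot z=D''_zB$. For $z_t=x+a_t$ it reads $\dot a_t=[a_t,B]$, so its solutions are
$$z_t=e^{-tB}\cdot(x+a)=x+\sum_{j,k}e^{(\lambda_k-\lambda_j)t}a_{jk},\tag{6}$$
where $a_{jk}\in\Omega^1(\operatorname{Hom}(E_k,E_j))$ are the blocks of $a$.

Call $x+a$ *triangular* if $a_{jk}=0$ for all $j\ge k$. By (6), this holds exactly when $z_t\to x$ as $t\to-\infty$. For a Higgs pair $x+a$, it says that the bundles $E_1\oplus\dots\oplus E_j$ are Higgs subbundles and that the induced structure on each quotient is $x|_{E_j}$.

By a *path* we mean a family of smooth sections, defined on a half-line $t\le T$, that is $C^1$ in $t$ with values in every $C^m$. A flow line that is continuous in the $C^\infty$ topology is a path, by (1). A path $w_t$ *decays* if there is $\varepsilon>0$ such that $\|w_t\|_{C^m}=O(e^{\varepsilon t})$ for every $m$. By Sobolev embedding, one may equally use the $H^m$ norms.

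**Theorem 2.** *Let $x$ be a critical point and $B=K(x)$.*

*(a) For every triangular Higgs pair $z$ there is a path $f_t$ in $\mathcal G^{\mathbb C}$, with $f_t-1$ decaying, such that $y_t=f_te^{-tB}\cdot z$ is a flow line. It emanates from $x$.*

*(b) Every flow line emanating from $x$ has this form on its whole half-line.*

**Proof of Theorem 1 from Theorem 2.** (i) Give each $Q_j$ its Hitchin–Simpson metric. A smooth splitting of the filtration identifies $\bigoplus Q_j$ with $E$. Any two Hermitian metrics on $E$ differ by an element of $\mathcal G^{\mathbb C}$. So after replacing $y$ by a gauge equivalent pair, we may assume that this identification is an isometry.

The direct sum Higgs structure $x$ has $K(x)=\bigoplus\operatorname{slope}(Q_j)\,\mathrm{id}_{Q_j}$, so it is critical, and $y$ is triangular. Theorem 2(a) gives a flow line in the orbit of $y$ emanating from $x$. Translate time so that it is defined for $t\le0$.

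(ii) Let $x$ be the limit. By Theorem 2(b), $y=f_0\cdot z$ with $z$ triangular. So $(E,y)$ has a filtration by Higgs subbundles with quotients $(E_j,x|_{E_j})$, and its graded object is isomorphic to $x$.

Each $E_j$ is polystable because $K=\lambda_j$ on it. Thus $\bigoplus E_j$ and $\bigoplus Q_j$, read in order of decreasing slope, both split the Harder–Narasimhan filtration of $x$. Hence they have the same number of summands, and $E_j\cong Q_j$. ∎

## 3. One equation for both directions

Let $y_t=f_t\cdot z_t$, for any paths $f_t$ of gauge transformations and $z_t$ of pairs. Differentiating gives $\dot y=f\dot zf^{-1}-D''_y(\dot ff^{-1})$. Suppose that
$$\dot f=fB-K(y)f.\tag{$\star$}$$
Since $D''_y(fBf^{-1})=f(D''_zB)f^{-1}$, we obtain
$$\dot y-D''_yK(y)=f\,(\dot z-D''_zB)\,f^{-1}.\tag{7}$$
So when $(\star)$ holds, $y$ solves (1) if and only if $z$ solves the linearised flow.

Both parts of Theorem 2 therefore come down to solving $(\star)$ with $f-1$ decaying. In (a) the path $z$ is given. In (b) the path $y$ is given, and $(\star)$ is a linear ODE.

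**Lemma 3.** *Let $\beta$ be a $\nabla$-parallel Hermitian endomorphism of $E$, and let $R_t$ be a decaying path of endomorphisms. There is a path $f_t$ in $\mathcal G^{\mathbb C}$, on the same half-line, such that $f_t-1$ decays and*
$$\dot f=[f,\beta]-Rf.$$

We will use this with $\beta=B$ and with $\beta=0$.

**Proof.** It suffices to find $f$ for very negative $t$. Indeed, $g=fe^{-t\beta}$ satisfies the linear equation $\dot g=-(\beta+R)g$, so a solution extends to the whole half-line and stays invertible.

Split $\operatorname{End}E$ into the eigenbundles of $w\mapsto[w,\beta]$. They are parallel and orthogonal, with real eigenvalues $\mu$. Write $w_\mu$ for the components of $w$. Choose a decay rate $\varepsilon>0$ for $R$ that is smaller than every positive $\mu$, and put
$$|w|_\varepsilon=\sup_{t\le0}e^{-\varepsilon t}\|w_t\|_{C^0},\qquad c=\sum_\mu|\mu-\varepsilon|^{-1}.$$
After restricting to a smaller half-line and translating time, we may assume that the half-line is $t\le 0$ and that $c|R|_\varepsilon\le\frac12$.

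Define an operator $S$ by
$$(Sw)_\mu(t)=\int_{t_\mu}^te^{\mu(t-s)}w_\mu(s)\,ds,\qquad t_\mu=\begin{cases}0,&\mu>0,\\-\infty,&\mu\le0.\end{cases}$$
Then $\partial_t(Sw)=[Sw,\beta]+w$, and direct integration gives $|Sw|_\varepsilon\le c|w|_\varepsilon$. The same bound holds for $\operatorname{End}E$-valued tensors, and $S$ commutes with $\nabla$.

Set $w_0=1$ and $w_{k+1}=-S(Rw_k)$. Then $|w_k|_\varepsilon\le2^{-k}$ for $k\ge1$. By the Leibniz rule, $\nabla^mw_k$ is a sum of $k^m$ terms of the same shape as $w_k$. In each term at most $m$ of the $k$ factors $R$ are differentiated. Hence
$$|\nabla^mw_k|_\varepsilon\le C_m\,k^m\,2^{-k}\qquad(k\ge1).$$
So $f=\sum_{k\ge0}w_k$ converges in every $C^m$, and $f-1$ decays. In particular $f_t$ is invertible for very negative $t$. Finally $f=1-S(Rf)$, which gives the differential equation. ∎

## 4. From flow lines to filtrations

The key estimate is a one-sided gradient inequality with the optimal exponent. It needs no nondegeneracy assumption on $x$.

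**Lemma 4.** *There are $\rho,C>0$ such that every Higgs pair $y$ with $\|K(y)-B\|_{C^0}<\rho$ satisfies*
$$\|B\|^2-\|K(y)\|^2\le C\,\|D''_yK(y)\|^2.$$

**Proof.** Write $K=K(y)$, and choose $\rho$ so that $4\rho<\lambda_{j+1}-\lambda_j$ for all $j$. On the circle $|\zeta-\lambda_j|=2\rho$, the resolvent $(\zeta-K)^{-1}$ has operator norm at most $1/\rho$. The spectral projections
$$P_j=\frac1{2\pi i}\oint_{|\zeta-\lambda_j|=2\rho}(\zeta-K)^{-1}\,d\zeta$$
are smooth and mutually orthogonal. Since $D''$ is a derivation,
$$D''P_j=\frac1{2\pi i}\oint(\zeta-K)^{-1}(D''K)(\zeta-K)^{-1}\,d\zeta,$$
and so $|D''P_j|\le(2/\rho)\,|D''K|$. Deforming $K$ linearly to $B$ deforms $\operatorname{im}P_j$ to $E_j$. These two bundles therefore have the same rank and degree.

Put $\hat B=\sum\lambda_jP_j$. Then $\|\hat B\|^2=\|B\|^2=2\pi\sum\lambda_j\deg E_j$, and (5) gives
$$\langle K,\hat B\rangle=\sum_j\lambda_j\int_X\operatorname{tr}(P_jK)\ \ge\ \|B\|^2-C'\|D''K\|^2.$$
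Therefore
$$\|K\|^2\ \ge\ 2\langle K,\hat B\rangle-\|\hat B\|^2\ \ge\ \|B\|^2-2C'\|D''K\|^2.\qquad∎$$

**Proof of Theorem 2(b).** Let $y_t$ emanate from $x$. We first show that $y_t-x$ decays. By (4),
$$\eta(t):=\|B\|^2-\|K(y_t)\|^2=4\int_{-\infty}^t\|\dot y_s\|^2\,ds .$$
For very negative $t$, Lemma 4 gives $\dot\eta\ge4\varepsilon\eta$ with $\varepsilon=1/C$. So $e^{-4\varepsilon t}\eta(t)$ is nondecreasing there, and $\eta(t)=O(e^{4\varepsilon t})$. By Cauchy–Schwarz on unit intervals,
$$\|y_t-x\|\le\sum_{k\ge0}\int_{t-k-1}^{t-k}\|\dot y_s\|\,ds\le\sum_{k\ge0}\eta(t-k)^{1/2}=O(e^{2\varepsilon t}).$$
Since $y_t\to x$ in $C^\infty$, every Sobolev norm of $y_t-x$ is bounded. Interpolation gives
$$\|y_t-x\|_{H^m}\le C_m\|y_t-x\|^{1/2}\,\|y_t-x\|_{H^{2m}}^{1/2}=O(e^{\varepsilon t}).$$
Thus $y_t-x$ decays, and hence so does $R_t=K(y_t)-B$.

Lemma 3 with $\beta=B$ now gives a solution $f$ of $(\star)$ with $f-1$ decaying. By (7), the Higgs pairs $z_t=f_t^{-1}\cdot y_t$ solve the linearised flow, so $z_t=e^{-tB}\cdot z$ for a Higgs pair $z$. Since $f_t\to1$ and $y_t\to x$, we have $z_t\to x$. By (6), $z$ is triangular. ∎

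## 5. From filtrations to flow lines

We prove Theorem 2(a). If $n=1$, then $z=x$ and we take $f=1$. So assume $n\ge2$, and write $z_t=e^{-tB}\cdot z=x+a_t$ as in (6).

**Step 1. The equation for $f^*f$.** For any pair $z$ and any positive Hermitian endomorphism $h$, put
$$M(z,h)=B-K(z)-i\Lambda D''_z(h^{-1}D'_zh).$$
By (2), equation $(\star)$ for $y_t=f_t\cdot z_t$ is equivalent to
$$\dot f=f\,M(z_t,f^*f).\tag{8}$$
We first solve the equation that this implies for $h=f^*f$, namely
$$\dot h=hM+M^*h,\qquad M=M(z_t,h).\tag{9}$$

Write $z=x+a$, $h=1+u$ and $h^{-1}=1+v$. The Leibniz rule gives $hM=-i\Lambda D''_zD'_zu+L$, where
$$L=h\,(B-K(z))+i\Lambda\big(D''_zu\wedge h^{-1}D'_zu\big).$$
By (3), $hM+M^*h=-\Delta_zu+L+L^*$. With $\Delta=\Delta_x$, equation (9) becomes
$$\dot u+\Delta u=N(a,u),\qquad N(a,u):=(\Delta-\Delta_{x+a})u+L+L^*.\tag{10}$$

We need two properties of $N$. Both can be read off from these formulas, for arbitrary $a$ and Hermitian $u$.

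* **(N1)** $N$ is Hermitian. It is a real polynomial in $a,\nabla a,u,\nabla u,v$, with smooth coefficients and no constant term. In particular it contains no second derivatives of $u$.
* **(N2)** Every term of $N(0,u)$ contains two factors from $u,\nabla u$.

**Step 2. Series in exponentials.** Let $\Gamma$ be the set of nonempty finite sums of the numbers $\lambda_k-\lambda_j$ with $j<k$, repetitions allowed. It has finitely many elements below any bound, and its least element $\delta$ is positive.

Let $\mathcal A^m$ be the Banach space of series
$$w_t=\sum_{\gamma\in\Gamma}e^{\gamma t}w_\gamma\quad(t\le0),\qquad \|w\|_{\mathcal A^m}=\sum_{\gamma\in\Gamma}\|w_\gamma\|_{H^m}<\infty.$$
The coefficients are endomorphisms or $\operatorname{End}E$-valued tensors, according to context. A series is determined by its sum, and $\|w_t\|_{H^m}\le e^{\delta t}\|w\|_{\mathcal A^m}$.

For $m>\dim_{\mathbb C}X$, the space $H^m$ embeds in $C^0$ and multiplication is bounded on it. Since $\Gamma+\Gamma\subset\Gamma$, multiplication is then bounded on $\mathcal A^m$.

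On the term with exponent $\gamma$, the operator $\partial_t+\Delta$ acts as $\gamma+\Delta$. Accordingly, define
$$Gw=\sum_{\gamma\in\Gamma}e^{\gamma t}(\gamma+\Delta)^{-1}w_\gamma .$$
By ellipticity, $\|(1+\Delta)^{m/2}\,\cdot\,\|$ is an equivalent norm on $H^m$. Every eigenvalue $\nu\ge0$ of $\Delta$ satisfies
$$\frac{1+\nu}{\gamma+\nu}\le\max(1,1/\delta)\qquad(\gamma\in\Gamma).$$
Hence $G:\mathcal A^m\to\mathcal A^{m+2}$ is bounded for every $m$. It preserves Hermitian series.

**Step 3. Solving (10).** Fix an integer $m>\dim_{\mathbb C}X$. For small $u\in\mathcal A^{m+1}$, the series $v=\sum_{k\ge1}(-u)^k$ converges in $\mathcal A^{m+1}$ and depends smoothly on $u$. By (N1), $N$ is therefore a smooth map into $\mathcal A^m$, defined for $a\in\mathcal A^{m+1}$ and small Hermitian $u\in\mathcal A^{m+1}$. By (N2), both $N$ and $\partial_uN$ vanish at $(0,0)$.

Apply the implicit function theorem to $u-GN(a,u)$, whose $u$-derivative at the origin is the identity. For every sufficiently small $a\in\mathcal A^{m+1}$, it gives a Hermitian $u\in\mathcal A^{m+1}$ with
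$$u=GN(a,u),\tag{11}$$
so small that $h=1+u$ is positive definite for all $t\le0$.

Because $z$ is triangular, our path $a_t$ is a finite series with exponents in $\Gamma$ and smooth coefficients. Replacing $a_t$ by $a_{t-T}$, with $T>0$, multiplies its norm by at most $e^{-\delta T}$. After such a time translation it is small enough, and we obtain a solution of (11).

This solution is smooth. Suppose that $u,v\in\mathcal A^{k+1}$ for some $k\ge m$. Then $N(a,u)\in\mathcal A^k$ by (N1), so $u\in\mathcal A^{k+2}$ by (11). The identity
$$\nabla v=-(1+v)(\nabla u)(1+v)$$
then gives $v\in\mathcal A^{k+2}$. By induction, $u$ and $v$ lie in every $\mathcal A^k$.

For $t<0$ the series may be differentiated term by term in $t$, since $\gamma e^{\gamma t}$ is bounded in $\gamma$, locally uniformly in $t$. Applying $\partial_t+\Delta$ to (11) gives (10). So on $t\le-1$ we have a path $h_t$ solving (9), and both $h_t-1$ and $h_t^{-1}-1$ decay.

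**Step 4. Recovering $f$.** Since $M(x,1)=0$, the path $M_t=M(z_t,h_t)$ decays. Lemma 3 with $\beta=0$ gives a path $p_t$ in $\mathcal G^{\mathbb C}$ with $\dot p=-Mp$ and $p-1$ decaying. By (9),
$$\partial_t(p^*hp)=p^*(\dot h-M^*h-hM)\,p=0.$$
Letting $t\to-\infty$ shows that $p^*hp=1$.

Thus $f=p^{-1}$ satisfies $f^*f=h$ and $\dot f=fM$. This is (8), and hence $(\star)$. By (7), $y_t=f_t\cdot z_t$ solves (1). It lies in the gauge orbit of $z$, so it consists of Higgs pairs. Finally, $f_t-1$ and $z_t-x$ decay, so $y_t\to x$ in $C^\infty$.

This proves Theorem 2(a) and completes the proof of Theorem 1. ∎
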